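\documentclass[11pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newcommand{\af}{\mathfrak{a}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Wscr}{\mathscr{W}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The Berry--Esseen Inequality on Hyperbolic Surfaces]{A Short Proof of the Berry--Esseen Inequality on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

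\begin{abstract}
The Wasserstein distance between two probability measures on a finite area hyperbolic surface is bounded in terms of their Weyl sums by a Berry--Esseen inequality due to Humphries. We give a short proof of this inequality with explicit absolute constants. The two estimates that one needs for a Lipschitz test function, a bound for the smoothing error and a bound for the spectral coefficients, are the two halves of a single bias--variance identity. The test function is never differentiated, and the cocompact and noncocompact cases are treated together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Wasserstein Distance and Smoothing Inequalities}

Let $(X,\rho_X)$ be a complete separable metric space carrying Borel probability measures $\nu_1$ and $\nu_2$. Their \emph{$1$-Wasserstein distance} $\Wscr_1(\nu_1,\nu_2)$ is the infimum of $\int_{X \times X} \rho_X \, d\pi$ over all couplings $\pi$ of $\nu_1$ and $\nu_2$. The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil03} states that
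\begin{equation}
\label{eqn:KR}
\Wscr_1(\nu_1,\nu_2) = \sup_{F} \left|\int_X F \, d(\nu_1 - \nu_2)\right|,
\end{equation}
where $F : X \to \R$ ranges over the \emph{bounded} $1$-Lipschitz functions. An upper bound for $\Wscr_1$ is thus a rate of equidistribution that is uniform in the test function. What one can usually estimate, however, are Weyl sums, namely integrals of Laplacian eigenfunctions. A Berry--Esseen inequality, or smoothing inequality, converts such estimates into a bound for $\Wscr_1$.

Inequalities of this kind were proven on tori by Bobkov and Ledoux \cite[Proposition 2]{BL21}, using heat kernel smoothing as in \cite{AST19,Stei21}, and on compact Lie groups by Borda \cite{Bor21}. Kowalski and Untrau \cite{KU25} applied them to exponential sums over finite fields. Borda and Cuenin \cite[Theorem 10]{BC25} treat all compact Riemannian manifolds, with an error term that involves the diameter when the curvature is negative. Humphries \cite[Theorems 1.6 and 1.12]{Hum25} proved an inequality for all finite area hyperbolic surfaces, allowing cusps and elliptic points, with a constant that does not depend on the surface. The purpose of this paper is to give a simpler proof of Humphries's result.

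\subsection{The Inequality for Finite Area Hyperbolic Surfaces}

We write $\rho$ for the hyperbolic distance on the upper half-plane $\Hb$, $d\mu = y^{-2} \, dx \, dy$ for the area measure, and $\Delta = -y^2(\partial_x^2 + \partial_y^2)$ for the Laplacian. Given a lattice $\Gamma$ in $\SL_2(\R)$, which we identify with its image in $\PSL_2(\R)$, we set
\[X \coloneqq \Gamma \backslash \Hb, \qquad \rho_X(z,w) \coloneqq \min_{\gamma \in \Gamma} \rho(\gamma z,w).\]
Inner products and norms on $X$ are taken with respect to $\mu$. Let $\BB$ be a set of Maa\ss{} forms that, together with the constant $\phi_0 \coloneqq \mu(X)^{-1/2}$, is an orthonormal basis of the discrete spectrum of $L^2(X)$. For $f \in \BB$, we write $\Delta f = (\frac{1}{4} + t_f^2) f$, so that $\frac{1}{4} + t_f^2 > 0$.

\subsubsection{The Cocompact Case}

For compact $X$, the whole spectrum is discrete and no hypothesis on the measures is needed.

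\begin{theorem}[{cf.~\cite[Theorem 1.6]{Hum25}}]
\label{thm:compact}
If $\Gamma$ is cocompact, then any two Borel probability measures $\nu_1,\nu_2$ on $X$ satisfy, for every $T \geq 1$,
\[\Wscr_1(\nu_1,\nu_2) \leq \frac{8}{T} + 3\mu(X)^{\frac{1}{2}} \left(\sum_{f \in \BB} \frac{e^{-t_f^2/T^2}}{\frac{1}{4} + t_f^2} \left|\int_X f \, d(\nu_1 - \nu_2)\right|^2\right)^{\frac{1}{2}}.\]
\end{theorem}

\subsubsection{The Noncocompact Case}

For noncompact $X$, each of the finitely many cusps $\af$ contributes Eisenstein series $E_{\af}(z,\frac{1}{2} + it)$, $t \in \R$, to the spectrum. These are in general unbounded, so the measures must not have too much mass near the cusps. With $\sigma_{\af}$ a scaling matrix for $\af$ and $Y \geq 1$, let $\FF_{\af}(Y) \subset X$ be the cuspidal zone, namely the image of $\{z \in \Hb : \Im(\sigma_{\af}^{-1} z) > Y\}$.

\begin{definition}[\cite{Hum25}]
We call a finite Borel measure $\nu$ on $X$ \emph{$Y^{-\alpha}$-cuspidally tight} if $\nu(\FF_{\af}(Y)) = O(Y^{-\alpha})$ as $Y \to \infty$ at each cusp $\af$.
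\end{definition}

\begin{theorem}[{cf.~\cite[Theorem 1.12]{Hum25}}]
\label{thm:noncompact}
If $\Gamma$ is noncocompact and $\delta > 0$, then any two $Y^{-1/2 - \delta}$-cuspidally tight Borel probability measures $\nu_1,\nu_2$ on $X$ satisfy, for every $T \geq 1$,
\begin{multline*}
\Wscr_1(\nu_1,\nu_2) \leq \frac{8}{T} + 3\mu(X)^{\frac{1}{2}} \Bigg(\sum_{f \in \BB} \frac{e^{-t_f^2/T^2}}{\frac{1}{4} + t_f^2} \left|\int_X f \, d(\nu_1 - \nu_2)\right|^2 \\
+ \sum_{\af} \frac{1}{4\pi} \int_{-\infty}^{\infty} \frac{e^{-t^2/T^2}}{\frac{1}{4} + t^2} \left|\int_X E_{\af}\left(\cdot,\frac{1}{2} + it\right) \, d(\nu_1 - \nu_2)\right|^2 \, dt\Bigg)^{\frac{1}{2}}.
\end{multline*}
\end{theorem}

\begin{remark}
In \cite{Hum25}, the set $\BB$ likewise spans the nonconstant discrete spectrum, but its elements are described as cusp forms. They are indeed cuspidal whenever the residual spectrum consists only of constants, as it does for congruence groups \cite[Chapter 11]{Iwa02}. Otherwise the residual forms must be kept in $\BB$: we check in Remark \ref{rem:residual} that the inequality is false without them.
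\end{remark}

\subsection{Arithmetic Applications}

Humphries combines Theorem \ref{thm:noncompact} for $\Gamma = \SL_2(\Z)$ with period formul\ae{} and estimates for $L$-functions \cite[Theorems 1.17 and 1.22]{Hum25}. He obtains the rate $O_{\e}(|D|^{-1/12 + \e})$ in Duke's theorem for fundamental discriminants $D$. Under the generalised Lindel\"{o}f hypothesis, he obtains the rates $O_{\e}(|D|^{-1/4 + \e})$ in Duke's theorem and $O_{\e}(t_g^{-1/2 + \e})$ for the mass of a Hecke--Maa\ss{} cusp form $g$. Those deductions apply unchanged, and we do not repeat them.

\subsection{The Method of Proof}

We keep the outline used in \cite{BL21,Hum25}: replace the function $F$ in \eqref{eqn:KR} by its heat kernel average $AF$, expand spectrally, and apply the Cauchy--Schwarz inequality. This requires a bound for $AF - F$ and a weighted mean square bound for the spectral coefficients of $F$. In both of those papers, the two bounds are proven separately, the second by means of a gradient. In \cite{Hum25}, the first rests on estimating a double integral for the first moment of the kernel. The second rests on a further smoothing $F_{\e}$ of $F$, a pointwise bound for the derivative of $F_{\e}$, Green's identity, and a limit $\e \to 0$; see \cite[Lemmata 2.1 and 2.11]{Hum25}.

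We replace all of these steps by the observation that
\[\big(AF - F\big)^2 + \big(A(F^2) - (AF)^2\big)\]
is at most the second moment of the kernel. The first summand is the square of the smoothing error. The second is a variance whose integral is $\|F\|_2^2 - \|AF\|_2^2$, and by Parseval's identity this is already a weighted mean square of the kind required. The second moment, in turn, is bounded by evaluating the Selberg--Harish-Chandra transform at two points. Finally, the interchange of integrals, for which \cite{Hum25} invokes the local Weyl law, needs only a comparison of areas.

The individual ingredients are classical. The local variance of a Lipschitz function is a standard tool in the theory of Markov operators (see \cite[Section 4.7]{BGL14} and \cite{Oll09}). Applying Parseval's identity to differences instead of derivatives goes back to Bernstein's theorem on absolutely convergent Fourier series \cite[Chapter VI]{Zyg02}. The mean of $\cosh \rho$ under the heat kernel is well known from hyperbolic Brownian motion, and the comparison of areas is the usual bound for counting orbit points. Our contribution is to combine them into the proof below.

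\section{Tools}

Besides \eqref{eqn:KR}, we use two pieces of textbook theory, which we first state.

The first is the spectral theorem. Fix $z_0 \in \Hb$ with trivial stabiliser in $\Gamma$ and put $H(z) \coloneqq e^{\rho_X(z,z_0)}$. The complement of the zones $\FF_{\af}(1)$ in $X$ is compact, and $H(z) \asymp_{\Gamma} \Im(\sigma_{\af}^{-1} z)$ on $\FF_{\af}(1)$, since a point at height $y$ lies at distance $\log y$ from the closed horocycle at height $1$. Hence
\begin{equation}
\label{eqn:Hint}
\int_X H^{1/2} \, d\nu < \infty \qquad \text{for } \nu \in \{\nu_1,\nu_2,\mu\}
\end{equation}
under the hypotheses of either theorem. Indeed, $\FF_{\af}(2^n) \setminus \FF_{\af}(2^{n + 1})$ contributes $O(2^{-n\delta})$ for $\nu_1,\nu_2$ and $O(2^{-n/2})$ for $\mu$. Let $\phi$ run over $\phi_0$, the forms $f \in \BB$, and the Eisenstein series $E_{\af}(\cdot,\frac{1}{2} + it)$, with spectral parameter $t_{\phi}$ equal to $\frac{i}{2}$, $t_f$, and $t$ respectively. Each of these is $O_{\phi}(H^{1/2})$ by its Fourier expansions at the cusps, and so is integrable with respect to $\nu_1$, $\nu_2$, and $\mu$. We abbreviate
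\[\int a(\phi) \, d\phi \coloneqq a(\phi_0) + \sum_{f \in \BB} a(f) + \sum_{\af} \frac{1}{4\pi} \int_{-\infty}^{\infty} a\left(E_{\af}\left(\cdot,\frac{1}{2} + it\right)\right) \, dt,\]
where the last sum is empty if $X$ is compact. For bounded measurable functions $F,G$ on $X$, Parseval's identity \cite[Theorems 4.7 and 7.3]{Iwa02} then reads
\begin{equation}
\label{eqn:Parseval}
\langle F,G\rangle = \int \langle F,\phi\rangle \overline{\langle G,\phi\rangle} \, d\phi.
\end{equation}

The second is the Selberg--Harish-Chandra transform of a radial kernel $k$,
\begin{equation}
\label{eqn:transform}
h(t) \coloneqq \int_{\Hb} k(\rho(z,w)) P_{-\frac{1}{2} + it}(\cosh \rho(z,w)) \, d\mu(w),
\end{equation}
which does not depend on $z$; here $P_{-1/2 + it}$ is the Legendre function. If $\Delta \phi = (\frac{1}{4} + t^2)\phi$ on $\Hb$, then \cite[Theorem 1.14]{Iwa02}
\begin{equation}
\label{eqn:Selberg}
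\int_{\Hb} k(\rho(z,w)) \phi(w) \, d\mu(w) = h(t) \phi(z),
\end{equation}
provided that the integrals converge absolutely. From now on, $k$ is the heat kernel of $\Hb$ at time $s \coloneqq T^{-2} \leq 1$. This kernel and its transform at real $t$ are given by McKean's formul\ae{} (see \cite{McK70} and \cite[Chapter X]{Cha84}, or apply the inversion formula \cite[(1.64)]{Iwa02} to the Gaussian):
\begin{equation}
\label{eqn:heat}
k(r) = \frac{\sqrt{2} e^{-s/4}}{(4\pi s)^{3/2}} \int_{r}^{\infty} \frac{v e^{-v^2/4s}}{\sqrt{\cosh v - \cosh r}} \, dv, \qquad h(t) = e^{-s(\frac{1}{4} + t^2)}.
\end{equation}
The inequality $\cosh v - \cosh r \geq \frac{1}{2}(v^2 - r^2)$ and the substitution $x^2 = v^2 - r^2$ show that
\begin{equation}
\label{eqn:Gaussian}
0 \leq k(r) \leq \frac{e^{-r^2/4s}}{4\pi s}.
\end{equation}

We now pass to $X$ by defining
\[K(z,w) \coloneqq \sum_{\gamma \in \Gamma} k(\rho(\gamma z,w)), \qquad AF(z) \coloneqq \int_X K(z,w) F(w) \, d\mu(w).\]
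The kernel $K$ is nonnegative and symmetric. By unfolding and \eqref{eqn:Selberg}, which applies in view of \eqref{eqn:Gaussian}, we have that
\begin{equation}
\label{eqn:eigen}
A\phi = h(t_{\phi}) \phi, \qquad \text{and in particular} \qquad A1 = 1.
\end{equation}
Thus $K(z,w) \, d\mu(w)$ is a probability measure on $X$ for each $z$. We need two facts about it.

\begin{lemma}
For every $z \in X$, we have that
\begin{align}
\label{eqn:moment}
\int_X K(z,w) \rho_X(z,w)^2 \, d\mu(w) & \leq \frac{16}{T^2}, \\
\label{eqn:Ksup}
\sup_{w \in X} K(z,w) & \ll_{\Gamma,T} H(z).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:Gaussian}, the integral \eqref{eqn:transform} is entire in $t$, so the formula for $h$ in \eqref{eqn:heat} holds for all $t \in \C$. Since $P_0(x) = 1$ and $P_1(x) = x$, the values $h(-\frac{i}{2}) = 1$ and $h(-\frac{3i}{2}) = e^{2s}$ are the integrals over $\Hb$ of $k(\rho)$ and of $k(\rho) \cosh \rho$. We unfold the left-hand side of \eqref{eqn:moment} and use $\rho_X^2 \leq \rho^2 \leq 2(\cosh \rho - 1)$ to bound it by
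\[2(e^{2s} - 1) \leq 2(e^2 - 1)s \leq 16s.\]

For \eqref{eqn:Ksup}, take $\eta > 0$ so small that the discs of radius $\eta$ about the points $\gamma z_0$ are disjoint, and lift $z$ to $\Hb$ so that $\rho(z,z_0) = \log H(z)$. If $\rho(\gamma z,w) \leq n$, then the disc about $\gamma z_0$ lies within distance $n + \log H(z) + \eta$ of $w$. A disc of radius $R$ has area at most $\pi e^R$, so there are $O_{\Gamma}(e^n H(z))$ such $\gamma$. By \eqref{eqn:Gaussian},
\[K(z,w) \ll_{\Gamma,T} H(z) \sum_{n = 1}^{\infty} e^{n - (n - 1)^2/4s} \ll_T H(z). \qedhere\]
\end{proof}

The bound \eqref{eqn:Ksup} is used only to ensure convergence, so its dependence on $\Gamma$ and $T$ does not enter the final inequality.

\section{Proofs of Theorems \ref{thm:compact} and \ref{thm:noncompact}}

\begin{proof}[Proof of Theorems \ref{thm:compact} and \ref{thm:noncompact}]
Let $F : X \to \R$ be bounded and $1$-Lipschitz. Expanding the square and using $A1 = 1$ and \eqref{eqn:moment}, we find that for every $z \in X$,
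\begin{equation}
\label{eqn:key}
\begin{split}
\big(AF(z) - F(z)\big)^2 + \big(A(F^2)(z) - (AF(z))^2\big) & = \int_X K(z,w) \big(F(w) - F(z)\big)^2 \, d\mu(w) \\
& \leq \frac{16}{T^2}.
\end{split}
\end{equation}
Both summands on the left are nonnegative, the second being a variance, so each is at most $16/T^2$. For the first summand, this says that
\begin{equation}
\label{eqn:bias}
\sup_{z \in X} |AF(z) - F(z)| \leq \frac{4}{T}.
\end{equation}
We integrate the second summand over $X$. For bounded $G$, the symmetry of $K$ and \eqref{eqn:eigen} give $\langle AG,\phi\rangle = h(t_{\phi}) \langle G,\phi\rangle$, where Fubini's theorem applies as $\phi \in L^1(X)$. In particular, $\int_X A(F^2) \, d\mu = \|F\|_2^2$. It follows from \eqref{eqn:Parseval} that
\begin{equation}
\label{eqn:variance}
\int \big(1 - h(t_{\phi})^2\big) |\langle F,\phi\rangle|^2 \, d\phi = \|F\|_2^2 - \|AF\|_2^2 \leq \frac{16 \mu(X)}{T^2}.
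\end{equation}

Next, we apply \eqref{eqn:Parseval} with $G = K(z,\cdot)$, which is bounded by \eqref{eqn:Ksup} and has coefficients $h(t_{\phi}) \overline{\phi(z)}$ by \eqref{eqn:eigen}. This gives, for every $z \in X$,
\begin{equation}
\label{eqn:expansion}
AF(z) = \int h(t_{\phi}) \langle F,\phi\rangle \phi(z) \, d\phi.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eqn:Parseval}, the absolute value of the integrand has integral at most $\|F\|_2 \|K(z,\cdot)\|_2$, and $\|K(z,\cdot)\|_2^2 \leq \sup_w K(z,w) \ll_{\Gamma,T} H(z)$. By \eqref{eqn:Hint}, we may therefore integrate \eqref{eqn:expansion} against $\nu_1 - \nu_2$ under the integral sign. Put $W(\phi) \coloneqq \int_X \phi \, d(\nu_1 - \nu_2)$. We have $W(\phi_0) = 0$, while $0 < h(t_{\phi}) < 1$ for $\phi \neq \phi_0$. The Cauchy--Schwarz inequality and \eqref{eqn:variance} yield
\[\left|\int_X AF \, d(\nu_1 - \nu_2)\right|^2 = \left|\int_{\phi \neq \phi_0} h(t_{\phi}) \langle F,\phi\rangle W(\phi) \, d\phi\right|^2 \leq \frac{16 \mu(X)}{T^2} \int_{\phi \neq \phi_0} \frac{h(t_{\phi})^2 |W(\phi)|^2}{1 - h(t_{\phi})^2} \, d\phi.\]
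For $\lambda = \frac{1}{4} + t^2 > 0$, the weight here satisfies
\[\frac{h(t)^2}{1 - h(t)^2} = \frac{e^{-\lambda/T^2}}{2\sinh(\lambda/T^2)} \leq \frac{T^2}{2} \frac{e^{-t^2/T^2}}{\frac{1}{4} + t^2}.\]
By \eqref{eqn:bias}, replacing $AF$ with $F$ changes the integral against each $\nu_j$ by at most $4/T$, so that
\[\left|\int_X F \, d(\nu_1 - \nu_2)\right| \leq \frac{8}{T} + \left(8\mu(X) \int_{\phi \neq \phi_0} \frac{e^{-t_{\phi}^2/T^2}}{\frac{1}{4} + t_{\phi}^2} |W(\phi)|^2 \, d\phi\right)^{\frac{1}{2}}.\]
As $\sqrt{8} < 3$, both theorems follow from \eqref{eqn:KR}.
\end{proof}

\begin{remark}
\label{rem:residual}
Residual forms cannot be omitted from $\BB$ in Theorem \ref{thm:noncompact}, whatever the constants. Suppose that $X$ has a nonconstant residual form $g$, which we may take to be real, with eigenvalue $\theta(1 - \theta)$, where $\frac{1}{2} < \theta < 1$. As $g$ has mean zero, we can scale it so that $d\nu_1 = \max\{g,0\} \, d\mu$ and $d\nu_2 = \max\{-g,0\} \, d\mu$ are probability measures. They are $Y^{-\theta}$-cuspidally tight because $g \ll H^{1 - \theta}$. Now $W(\phi) = \int_X \phi g \, d\mu$ vanishes for every cusp form $\phi$. It also vanishes for $\phi = E_{\af}(\cdot,\frac{1}{2} + it)$, since the eigenvalues of $\phi$ and $g$ differ and the boundary terms in Green's formula on $X$ truncated at height $Y$ are $O(Y^{1/2 - \theta})$. An inequality involving only cusp forms and Eisenstein series would thus give $\Wscr_1(\nu_1,\nu_2) = 0$ upon letting $T \to \infty$, although $\nu_1 \neq \nu_2$.
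\end{remark}

\end{document}
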